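# Exact galvano-gravitomagnetic law and sharp limits on the effect in conductors of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract**

The gravitomagnetic analogue of the Hall effect has so far been calculated with a friction force or a relaxation time. We obtain it from the linearized Boltzmann equation with a general isotropic collision operator, for any mixture of relativistic carriers in any stationary spacetime. To all orders in the gravitomagnetic field, the transverse dc resistivity equals the zero-field ac resistivity at a frequency twice the vorticity of the conductor. This gives the exact range of the galvano-gravitomagnetic coefficient, and the accepted value $2m/ne^2$ turns out to be its minimum. For a conductor of arbitrary shape we bound the error of this local law explicitly. When small-angle scattering is present, we also prove a sharp limit on the voltage, valid at every mean free path. Finally, a superconducting shield is shown to screen the gravitomagnetic force on electrons, leaving a fraction of about $10^{-5}$. Within this kinetic theory, the Earth's gravitomagnetic field cannot be detected with the semiconductor device that has been proposed.

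PACS: 04.20.Cv; 04.40.-b; 04.80.Cc; 05.20.Dd

Keywords: General relativity; Gravitomagnetism; Ohm's law; Boltzmann equation; Lense-Thirring effect

---

Wherever a spacetime has a timelike Killing vector, its metric and a stationary electromagnetic potential can be written as (we put $c=1$)

$$
ds^2=-N^2(dt-a_i dx^i)^2+h_{ij}dx^idx^j,\qquad A=-\Phi\,(dt-a_idx^i)+\mathcal A_i dx^i .
\tag{1}
$$

Relative to observers at rest, a particle of mass $m$ and charge $q$ has energy $\epsilon$, momentum $\mathbf p$ and velocity $\mathbf v=\mathbf p/\epsilon$. At any speed and field strength it obeys [1,2]

$$
\dot{\mathbf p}=\epsilon\,\mathbf g+q\mathbf E+\mathbf v\times(q\mathbf B+2\epsilon\,\boldsymbol\omega),
\tag{2}
$$

where

$$
\mathbf g=-\nabla\ln N,\quad \mathbf E=-\frac{\nabla\Phi}{N},\quad \mathbf B=\operatorname{curl}\boldsymbol{\mathcal A}+\Phi\operatorname{curl}\mathbf a,\quad \boldsymbol\omega=\frac N2\operatorname{curl}\mathbf a .
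$$

The dot is the covariant derivative with respect to the observers' proper time, and vector operations refer to $h_{ij}$. The energy $H=N\epsilon+q\Phi$ is conserved. The vorticity $\boldsymbol\omega$ contains both frame dragging and the rotation of the apparatus. In a weak field, $2\boldsymbol\omega$ is the gravitomagnetic field.

Ahmedov [3] added a friction force to the weak-field form of (2). He found that a current density $\mathbf j$ is accompanied by a transverse electric field of magnitude $R_{gg}|\boldsymbol\omega\times\mathbf j|$, with $R_{gg}=2m/ne^2$. He estimated a voltage of $10^{-19}$ V for a semiconductor near the Earth and suggested measuring it inside a superconducting shield.

The same coefficient was later obtained from kinetic theory [4]. Covariant transport laws for neutral gases in general stationary spacetimes were derived in [5,6], and the conductivity of rotating quark and hadron matter in [7,8]. These works use the relaxation time approximation, within which the dependence on $\omega$ can be resummed. In second-order relativistic hydrodynamics, kinetic theory is also known to tie the coupling linear in the vorticity to a relaxation time [9,10].

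To our knowledge, three questions have remained open. What is the law for a general collision operator, to all orders in $\omega$? Does a local law give the voltage of a finite sample, when the Hall angle is so small that any error not proportional to $\omega$ could swamp it? How large can the signal be made by a choice of shape, contacts and mean free path? We answer them in this order, and then turn to the shield.

Let the conductor be at rest in the metric (1) and fill a bounded connected region with smooth boundary. It may contain several species of massive carriers, whose spin we ignore. They follow (2) between local collisions with one another and with scatterers at rest. In equilibrium each species has a Fermi or Bose distribution $f^0(H)$. We write

$$
f=f^0(H)+\frac wN\,\psi,\qquad w=-\frac{\partial f^0}{\partial\epsilon},
$$

and keep in $H$ the actual potential $\Phi$, including the part caused by the current. Since $f^0(H)$ solves the kinetic equation for any stationary potentials, the self-consistent fields drop out at linear order. The factor $w/N=-df^0/dH$ is a constant of motion, so the linearized stationary equation is $(S+K+C)\psi=0$, with

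$$
S=\mathbf v\cdot\nabla+(\epsilon\,\mathbf g+q\mathbf E)\cdot\partial_{\mathbf p},\qquad
K=\Big[\mathbf p\times\Big(2\boldsymbol\omega+\frac{q\mathbf B}{\epsilon}\Big)\Big]\cdot\partial_{\mathbf p}.
\tag{3}
$$

Here $\nabla$ is taken with $\mathbf p$ parallel transported. We use the scalar products

$$
(\varphi,\psi)=\sum\int w\,\varphi\psi\,d^3p,\qquad \langle\varphi,\psi\rangle=\int(\varphi,\psi)\,d\mathcal V ,
$$

where the sum runs over species, $d^3p$ includes the density of states, and $d\mathcal V$ is the proper volume. The operator $K$ is skew in both products.

The collision operator $C$ may depend on position. We assume that it is self-adjoint, independent of $\boldsymbol\omega$ and $\mathbf B$, and commutes with rotations and with the inversion $\Theta:\mathbf p\to-\mathbf p$. We also assume that charge is the only conserved quantity: $Cq=0$, and $C$ is bounded below by a positive rate on functions orthogonal to $q$. Inelastic scattering and collisions between carriers are allowed.

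The current density per unit Killing time and the voltage are

$$
\mathbf J=N\mathbf j=(q\mathbf v,\psi),\qquad V=\frac{(q,\psi)}{(q,q)} .
$$

For a single species with local chemical potential $\mu$, we have $-\nabla V/N=\mathbf E+(\mu\mathbf g-\nabla\mu)/q$. The gravitoelectric effects of [11,12] are therefore contained in $V$.

We set $\mathbf B=0$ until further notice. The local law results from writing $\psi=qV+\chi$ and dropping $S\chi$, a step whose error is bounded below. Then

$$
(C+K)\chi=-q\,\mathbf v\cdot\nabla V .
\tag{4}
$$

The solution has the form $\chi=\mathbf p\cdot\mathbf U$, with $\mathbf U$ depending on $|\mathbf p|$ and on the species. By (3),

$$
K(\mathbf p\cdot\mathbf U)=\mathbf p\cdot(2\boldsymbol\omega\times\mathbf U).
$$

Thus every carrier precesses at the same rate $2\omega$, whatever its mass, charge or energy. By isotropy, $C$ acts in the same way on each Cartesian component of $\mathbf U$. With the $z$ axis along $\boldsymbol\omega$, the operator in (4) is therefore $C$ on $U_z$ and $C+2i\omega$ on $U_x+iU_y$. Define

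$$
\frac1{Z(\zeta)}=\big(qv_x,(C+\zeta)^{-1}qv_x\big).
\tag{5}
$$

The quantity $Z(i\nu)$ is the resistivity of the same material in flat spacetime, in a uniform field proportional to $e^{i\nu t}$. Solving (4) componentwise gives our first result. *To all orders in the gravitomagnetic field, Ohm's law is*

$$
-\nabla V=Z(0)\,\mathbf J_\parallel+\operatorname{Re}Z(2i\omega)\,\mathbf J_\perp+R_{gg}\,\boldsymbol\omega\times\mathbf J,\qquad
R_{gg}=\frac{\operatorname{Im}Z(2i\omega)}{\omega},
\tag{6}
$$

*where $\parallel$ and $\perp$ refer to the direction of $\boldsymbol\omega$.*

The argument is in the spirit of the theorems of Larmor and Kohn [13], and the term of first order in $\omega$ is the counterpart of the relations in [9,10]. For a magnetic field the argument requires a common value of $q/\epsilon$, so it fails for mixtures and for hot relativistic gases. For gravity the equivalence principle removes this restriction.

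Equation (6) determines the possible values of $R_{gg}$. By the spectral theorem, $1/Z(\zeta)=\int dM(\gamma)/(\gamma+\zeta)$, where $M$ is a positive measure on the relaxation rates $\gamma$. Its total mass is the Drude weight, which after an integration by parts is

$$
D=(qv_x,qv_x)=\sum q^2\int f^0\,\frac{1-v^2/3}{\epsilon}\,d^3p\;\le\;\sum\frac{nq^2}{m}.
$$

Put $\nu=2\omega$ and

$$
X=\int\frac{\gamma\,dM}{\gamma^2+\nu^2},\qquad Y=\int\frac{dM}{\gamma^2+\nu^2}.
$$

Then $1/Z(i\nu)=X-i\nu Y$ and $R_{gg}=2Y/(X^2+\nu^2Y^2)$. The Cauchy-Schwarz inequality gives $X^2+\nu^2Y^2\le DY$, with equality only if $M$ is concentrated at one rate.

If the rates lie in $[\gamma_-,\gamma_+]$, we can also argue as in Kantorovich's inequality. On this interval $\gamma^2+\nu^2\le\alpha\gamma+\beta$, where $\alpha=\gamma_-+\gamma_+$ and $\beta=\nu^2-\gamma_-\gamma_+$. Hence $D\le\alpha X+\beta Y$, that is,

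$$
\frac{DR_{gg}}2\le\frac{\alpha x+\beta}{x^2+\nu^2},\qquad x=\frac XY .
$$

The maximum of the right side over $x$ is $(\beta+\sqrt{\beta^2+\alpha^2\nu^2})/2\nu^2$. *Therefore*

$$
1\le\frac{DR_{gg}}{2}\le\frac12+\frac{\sqrt{(\gamma_-^2+4\omega^2)(\gamma_+^2+4\omega^2)}-\gamma_-\gamma_+}{8\omega^2},
\tag{7}
$$

*and every value in this range occurs.* Indeed, for two species with rates $\gamma_\pm$ the inequality $D\le\alpha X+\beta Y$ is an equality. As their densities vary, $x$ sweeps the interval $[\gamma_-,\gamma_+]$, which contains the maximum.

The lower bound needs no restriction on the rates. For electrons it gives $R_{gg}\ge2m/ne^2$, so the coefficient of [3,4] is the least possible one. It is reached only for slow carriers with a single rate. For one nonrelativistic species in a weak field, this is the familiar statement that the Hall factor is at least one.

We now consider a finite sample. On its surface, with outward normal $\mathbf n$, put $\psi^\pm(\mathbf p)=\psi(\pm\mathbf p)$ for $\mathbf v\cdot\mathbf n>0$, and

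$$
[\varphi,\psi]=\oint d\Sigma\,\sum\int_{\mathbf v\cdot\mathbf n>0}w\,(\mathbf v\cdot\mathbf n)\,\varphi\psi\,d^3p .
$$

The operator $NS$ generates the Hamiltonian flow of $H$, which preserves $d\mathcal V\,d^3p$ and $w/N$. This yields Green's formula

$$
\langle\varphi,S\psi\rangle+\langle S\varphi,\psi\rangle=[\varphi^+,\psi^+]-[\varphi^-,\psi^-].
\tag{8}
$$

The surface scatters diffusely: $\psi^-=P\psi^+$, where $P$ is the orthogonal projection on $q$ at each surface point.

A pair of contacts is described by a smooth function $s_l$ with zero integral, which injects and removes unit current in local equilibrium. The steady states and the resistances are defined by

$$
(S+K+C)\psi_l=\hat s_l\equiv\frac{q\,s_l}{(q,q)},\qquad R_{kl}=\langle\hat s_k,\psi_l\rangle ,\qquad k,l=1,2 .
\tag{9}
$$

Thus $R_{21}$ is the voltage at pair 2 per unit current through pair 1. As usual in linear response, we assume that steady states exist and are regular enough for (8) to apply. We write $\|\psi\|^2=\langle\psi,C\psi\rangle$. Multiplying (9) by $\psi_l$ and using $[\psi^-,\psi^-]\le[\psi^+,\psi^+]$ gives

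$$
\|\psi_l\|^2\le R_{ll}.
\tag{10}
$$

Let $V_l$ and $\mathbf J_l$ solve the elliptic problem formed by (6), $\operatorname{div}\mathbf J_l=s_l$ and $\mathbf J_l\cdot\mathbf n=0$. Let $\chi_l$ be given by (4). The resistances predicted by Ohm's law are

$$
R^O_{kl}=\int s_kV_l\,d\mathcal V=-\int\mathbf J_k\cdot\nabla V_l\,d\mathcal V=\langle\chi_k,(C+K)\chi_l\rangle .
\tag{11}
$$

In particular $R^O_{ll}=\|\chi_l\|^2$.

We compare $R_{kl}$ with $R^O_{kl}$ by an energy estimate. Diffusion limits of kinetic equations are a classical subject (see [14], and [15] for a magnetic field), but we need the dependence of the error on $\omega$. Put

$$
r_l=S\chi_l-\hat s_l,\qquad \Lambda_l=\langle r_l,C^{-1}r_l\rangle+[\chi_l^+,\chi_l^+].
\tag{12}
$$

Since $\chi_l$ is odd in $\mathbf p$, $r_l$ is even. Since $(q,S\chi_l)=\operatorname{div}\mathbf J_l=s_l$, it is orthogonal to $q$ at each point, so $C^{-1}r_l$ is defined. We take the material data smooth enough for $\Lambda_l$ to be finite. Note that $\Lambda_l$ is computed from the Ohmic solution alone.

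On the surface $\chi_l^-=-\chi_l^+$, and $\mathbf J_l\cdot\mathbf n=0$ means $P\chi_l^+=0$. The error $\xi_l=\psi_l-qV_l-\chi_l$ therefore obeys

$$
(S+K+C)\xi_l=-r_l,\qquad \xi_l^-=P\xi_l^++\chi_l^+ .
$$

Multiply by $\xi_l$, use (8), and set $\xi_l^\perp=(1-P)\xi_l^+$. We find

$$
\|\xi_l\|^2+\tfrac12[\xi_l^\perp,\xi_l^\perp]-\tfrac12[\chi_l^+,\chi_l^+]=-\langle r_l,\xi_l\rangle\le\tfrac12\|\xi_l\|^2+\tfrac12\langle r_l,C^{-1}r_l\rangle ,
$$

and so

$$
\|\xi_l\|^2+[\xi_l^\perp,\xi_l^\perp]\le\Lambda_l .
\tag{13}
$$

Let a bar denote Ohmic quantities for the reversed field $-\boldsymbol\omega$, and put $\varphi=q\bar V_k-\bar\chi_k$. The inversion $\Theta$ anticommutes with $S$ and commutes with $K$ and $C$. Hence $(-S-K+C)\varphi=\hat s_k+\bar r_k$. Also $\langle\varphi,r_l\rangle=0$, because $r_l$ is even and orthogonal to $q$. Multiplying the equation for $\xi_l$ by $\varphi$, and using (8) with $\varphi^\pm=q\bar V_k\mp\bar\chi_k^+$, gives

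$$
R_{kl}-R^O_{kl}=\langle\hat s_k,\xi_l\rangle=-\langle\bar r_k,\xi_l\rangle+[\bar\chi_k^+,\xi_l^\perp]+[\bar\chi_k^+,\chi_l^+].
$$

By (13) and the Cauchy-Schwarz inequality, the first two terms together are at most $(\bar\Lambda_k\Lambda_l)^{1/2}$ in modulus, and so is the third. *For every shape and every collision operator of our class,*

$$
|R_{kl}-R^O_{kl}|\le2\,(\bar\Lambda_k\Lambda_l)^{1/2}.
\tag{14}
$$

To see the size of this error, scale the mean free path by $\eta$, that is, replace $C$ by $C/\eta$. Let $\eta\to0$ with either $\boldsymbol\omega$ or $\eta\boldsymbol\omega$ fixed. For smooth data $\mathbf J_l$, $\chi_l$ and $r_l$ stay bounded by elliptic regularity, so $\Lambda_l=O(1)$, while $R^O_{ll}$ grows as $1/\eta$. The relative error of (6) is thus $O(\eta)$, at any Hall angle.

For weak gravity this is not yet enough, because the right side of (14) does not vanish with $\omega$. We therefore derive an exact expression for the signal itself. Let $\psi_1$ be the steady state in the field $\boldsymbol\omega$, and $\psi_2'$ the one in another field $\boldsymbol\omega'$, with $N$ and $h_{ij}$ unchanged. Then $(-S+K'+C)\Theta\psi_2'=\hat s_2$. Multiply this by $\psi_1$ and apply (8). The surface terms are $[P\psi_2'^+,\psi_1^+]-[\psi_2'^+,P\psi_1^+]=0$, and there remains

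$$
R_{21}(\boldsymbol\omega)-R_{12}(\boldsymbol\omega')=-\langle\Theta\psi_2',(K+K')\psi_1\rangle .
\tag{15}
$$

For $\boldsymbol\omega'=-\boldsymbol\omega$ this is the Onsager-Casimir relation [16], which shows also that $R_{ll}$ is even in $\boldsymbol\omega$. For $\boldsymbol\omega'=\boldsymbol\omega$ it gives the galvano-gravitomagnetic resistance, which is measured by exchanging the current and voltage contacts:

$$
R_g\equiv\tfrac12(R_{21}-R_{12})=-\langle\Theta\psi_2,K\psi_1\rangle .
\tag{16}
$$

By (11) and (6), its Ohmic value is

$$
R_g^O=-\langle\Theta\chi_2,K\chi_1\rangle=\int R_{gg}\;\boldsymbol\omega\cdot(\mathbf J_1\times\mathbf J_2)\,d\mathcal V .
\tag{17}
$$

This extends to all shapes the voltage $R_{gg}\,\omega I/d$ found in [3] for a plate of thickness $d$ carrying a current $I$.

Let $\gamma_\ell$ be the lowest rate of $C$ on angular harmonics of degree $\ell$. For the next two results we assume that

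$$
\tau=\sup_{\ell\ge1}\frac{\ell}{\gamma_\ell}<\infty .
\tag{18}
$$

This holds whenever $C$ includes small-angle scattering, in the form of angular diffusion at a rate bounded below. For pure angular diffusion $\gamma_\ell=\ell(\ell+1)/2\tau$, and $\tau$ is the transport time.

The operator $K$ preserves $\ell$ and has norm $2\omega\ell$ on harmonics of that degree. Summing over $\ell$, we get

$$
|\langle\varphi,K\psi\rangle|\le\kappa\,\|\varphi\|\,\|\psi\|,\qquad \kappa=2\max(\omega\tau),
\tag{19}
$$

with the maximum taken over the sample. Now insert $\psi_l=qV_l+\chi_l+\xi_l$ in (16). The terms $qV_l$ do not contribute, and (13), (17) and (19) give

$$
|R_g-R_g^O|\le\kappa\,(\delta_1+\delta_2+\delta_1\delta_2)\,(R^O_{11}R^O_{22})^{1/2},\qquad \delta_l=\Big(\frac{\Lambda_l}{R^O_{ll}}\Big)^{1/2}=O(\eta^{1/2}).
\tag{20}
$$

*The error is proportional to the gravitomagnetic field. The law (6) thus gives the signal of a macroscopic sample however weak that field is.*

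The same identity limits the signal without any appeal to Ohm's law. Put $\boldsymbol\omega'=-\tilde{\boldsymbol\omega}$ in (15), and use the Onsager-Casimir relation together with (10) and (19). *For any shape, any contacts and any mean free path,*

$$
|R_{21}(\boldsymbol\omega)-R_{21}(\tilde{\boldsymbol\omega})|\le2\max\big(\tau|\boldsymbol\omega-\tilde{\boldsymbol\omega}|\big)\,\big[R_{11}(\boldsymbol\omega)R_{22}(\tilde{\boldsymbol\omega})\big]^{1/2}.
\tag{21}
$$

*In particular, taking $\tilde{\boldsymbol\omega}=-\boldsymbol\omega$,*

$$
|R_g|\le\kappa\,(R_{11}R_{22})^{1/2},
\tag{22}
$$

*and the constant cannot be lowered.*

To prove the last claim, take pure angular diffusion, so that $Z=(1/\tau+\zeta)/D$. Take a sample so small that its coefficients are as nearly uniform as we please. Choose two potentials equal to $x$ and $y$ except in a thin surface layer, where they are flattened, with bounded gradients, to have zero normal derivative. Let $s_1$ and $s_2$ be the contacts that produce them at $\omega=0$. At small Hall angle, $\mathbf J_1$, $\mathbf J_2$ and $\boldsymbol\omega$ are then mutually perpendicular outside the layer. By (17), the ratio $|R^O_g|/\kappa(R^O_{11}R^O_{22})^{1/2}$ can be brought arbitrarily close to one. Letting $\eta\to0$ at fixed $\boldsymbol\omega$, (14) and (20) carry this over to the exact resistances.

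Limits of the type (22) are known for Hall plates and composites that obey a local law [17-19]. Here no local law is assumed, and ballistic samples are included. The proof of (21) also applies to partly or wholly specular surfaces, since it uses only that $P$ is a symmetric contraction. If (18) fails, (21) and (22) still hold for the Ohmic resistances with $\tau=1/\gamma_1$. This follows from the second form of (11), because $\chi_l$ contains only $\ell=1$.

We now restore the magnetic field. Expanding (4) to first order in $K$ gives

$$
-\nabla V=Z(0)\,\mathbf J+(R_{gg}\boldsymbol\omega+R_H\mathbf B)\times\mathbf J,\qquad R_{gg}=2(y,y),\qquad R_H=\Big(y,\frac q\epsilon\,y\Big),
\tag{23}
$$

where $y=Z(0)C^{-1}qv_x$. In an electronic conductor the signal is therefore governed by the single combination $q\mathbf B+2\epsilon\boldsymbol\omega$, and the Earth's magnetic field has to be removed.

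A superconducting shield, however, does not set $\mathbf B$ to zero. DeWitt [20] showed that a superconductor expels a combination of the magnetic and gravitomagnetic fields; relativistic versions are given in [2,21,22]. It is also known that the London field of a rotating shell fills its cavity [23], and that in a superconductor it balances the Coriolis force [24]. We need to know how much of the force survives in a cavity of arbitrary shape in a curved spacetime.

Consider an ideal shield at rest with the sample, with negligible penetration depth, no trapped flux and a simply connected cavity. In its walls the canonical momentum per electron is a closed one-form. For a condensate at rest this form is $-H_0\,dt+(q\mathcal A_i+H_0a_i)dx^i$, where $H_0=N\mu+q\Phi$. Hence $H_0$ is constant, and

$$
\mathbf b\equiv\operatorname{curl}(q\boldsymbol{\mathcal A}+H_0\mathbf a)=q\mathbf B+2\epsilon_0\boldsymbol\omega,\qquad \epsilon_0=\frac{H_0-q\Phi}{N},
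$$

vanishes in the walls. The same formula defines $\mathbf b$ in the cavity. There it is divergence-free and tangent to the boundary, so it is orthogonal to every gradient.

We neglect the magnetization of the sample and the gravitational field of the apparatus. In the cavity, Maxwell's equations then give $\operatorname{curl}(N\mathbf B)=0$. Einstein's equations give $\operatorname{curl}(N^2\boldsymbol\omega)=0$, which is the closedness of the twist form in vacuum [25]. Thus $qN\mathbf B+2\lambda N^2\boldsymbol\omega$ is a gradient for every constant $\lambda$. Subtracting it from $N\mathbf b$, we obtain

$$
\int N\,\mathbf b^2\,d\mathcal V=\int N\Big(1-\frac{\lambda N}{\epsilon_0}\Big)\,\mathbf b\cdot2\epsilon_0\boldsymbol\omega\;d\mathcal V .
$$

Let $u_\pm$ be the largest and smallest values of $N/\epsilon_0$ in the cavity, and choose $\lambda=2/(u_++u_-)$. The Cauchy-Schwarz inequality shows that *in any such cavity, at any strength of the gravitational field,*

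$$
\int N\,\mathbf b^2\,d\mathcal V\le\Delta^2\int N\,(2\epsilon_0\boldsymbol\omega)^2\,d\mathcal V,\qquad \Delta=\frac{u_+-u_-}{u_++u_-}.
\tag{24}
$$

Work functions and contact potentials change $\epsilon_0\approx511$ keV by no more than about 10 eV. Near the Earth, $N$ changes by about $10^{-16}$ per metre. Hence $\Delta\lesssim10^{-5}$. A conduction electron feels the field $\mathbf b+2(\epsilon-\epsilon_0)\boldsymbol\omega$, whose second term is of the same small order. The shield thus reduces the root mean square gravitomagnetic force on electrons by five orders of magnitude or more.

Equation (23) shows how this cancellation can be avoided. In a mixture that is symmetric under reversal of the charges, such as a pair plasma or an idealized symmetric electrolyte, $y^2$ is even and $q$ is odd under that reversal. Hence $R_H=0$, while (7) still gives $R_{gg}\ge2/D$. Such a conductor is insensitive at first order both to stray fields and to the London field, and it keeps its full galvano-gravitomagnetic effect.

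Thermal noise cannot be avoided in this way. At temperature $T$, the open-circuit voltage of pair 2, averaged over a time $t$, has variance $2k_BTR_{22}/t$. This holds also for a nonreciprocal network [26]. During that time the current dissipates the heat $W=I^2R_{11}t$. By (21), a change $\delta\omega$ of the vorticity is seen with a signal-to-noise ratio of at most $2\tau\,\delta\omega\,(W/2k_BT)^{1/2}$. *Its detection in this voltage therefore requires*

$$
W\ge\frac{k_BT}{2\,\tau^2\,\delta\omega^2},
\tag{25}
$$

*whatever the geometry, the carrier density and the quality of the voltmeter.*

In the usual effective mass description of an isotropic parabolic band, the Coriolis force retains the free electron mass. Then $K$ is multiplied by $m/m^*$, and $\tau$ in (25) is replaced by $\tau m/m^*$, which for a single rate is $m/e$ times the mobility. A mobility of $2\times10^7\ \mathrm{cm^2/V\,s}$, of the order of the highest known in semiconductors, corresponds to $10^{-8}$ s.

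The Earth's contribution to the vorticity is at most $2GJ_\oplus/c^2R_\oplus^3\approx3.4\times10^{-14}\ \mathrm{s^{-1}}$. Even at $T=10$ mK, and with no loss in the shield, (25) demands $W\gtrsim6\times10^{17}$ J. To bring this down to one watt for one year would take a relaxation time above a millisecond. These limits concern linear transport described by a Boltzmann equation. They do not cover spin-dependent effects, phase-coherent interferometers, or conductors driven far from equilibrium.

To summarize, the galvano-gravitomagnetic response of an isotropic kinetic conductor is fixed, to all orders, by its ordinary ac resistivity through (6). The coefficient of [3] is the lower end of the exact range (7). The estimates (14) and (20) establish this law for finite samples in arbitrary stationary spacetimes, and (22) is the sharp limit on the resulting voltage. By (24) and (25), a detection of the Earth's field along these lines would need carriers other than electrons, or a different kind of shield, together with relaxation times far beyond those of semiconductors.
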